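\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\e{\varepsilon}
\def\la{\lambda}
\def\osc{\operatorname{osc}}
\def\diag{\operatorname{diag}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Sums of non-oscillating solutions]{Sums of non-oscillating solutions\\ of linear differential equations:\\ a polynomial bound free of the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of real zeros of a sum of solutions of disconjugate linear equations with rational coefficients is polynomial in the orders and the degrees, however large the coefficients are. Hence every linear combination of components of a rational system oscillates no more than the single components do, up to a polynomial factor. We also bound the oscillation in terms of the skew-symmetric part of the system alone.
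\end{abstract}

\maketitle

\section{Background on the size of coefficients in the counting of zeros}

\subsection{Disconjugacy and the Grigoriev theorem}
An $r$-dimensional space $V$ of real analytic functions is \emph{Chebyshev} on an interval if each nonzero element has fewer than $r$ zeros there, counted with multiplicities. A linear differential operator is \emph{disconjugate} if its null space is Chebyshev. Given an open interval $I\subseteq\R$, let $\osc V$ be the least $k$ such that deleting $k-1$ suitable points from $I$ leaves only intervals on which $V$ is Chebyshev. For the null space of an operator $L$ we write $\osc L$. A nonzero function from $V$ has fewer than $r\cdot\osc V$ distinct zeros on $I$.

Since de la Vall\'ee Poussin \cite{poussin}, $\osc L$ is usually estimated by the size of the coefficients of $L$. For a system
\begin{equation}\label{sys}
 \dot x=A(t)\,x,\qquad x\in\R^n,\quad t\in I,
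\end{equation}
one studies the space $V_\xi$ of all functions $y=\xi x$, where $\xi$ is a fixed row vector and $x$ runs over the solutions. Novikov \cite{novikov} showed that a bound on $A$ does not limit their zeros, so some algebraicity is needed. We say that $A$ and $\xi$ have \emph{degree at most $m$} if $\chi$, $\chi A$ and $\xi$ are real polynomials in $t$ of degree at most $m$, for some scalar $\chi$ without zeros on $I$. Throughout, $m\ge2$, and $C$ denotes various absolute constants.

For polynomial systems with coefficients bounded by $M\ge2$, the theorem of Grigoriev \cite{grig}, in the form due to Yakovenko \cite{yak}, allows at most $M^{2^{O(n^2m)}}$ zeros in the unit disk. It underlies the later bounds for Fuchsian systems \cite{by} and for Abelian integrals \cite{bny}, which also pass through the size or the arithmetic height of the coefficients. The recent polynomial bound for Abelian integrals by Dong, Liu and Sun \cite{dls} uses instead the Hodge metric and the integrality of the monodromy.

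\subsection{Bounds of Descartes type}
Large coefficients need not cause oscillation. A sum of $n$ real exponentials has at most $n-1$ real zeros, whatever the exponents. More generally, a sum of $n$ solutions of \emph{first order} equations with rational coefficients of degree $m$ has $O(n^3m)$ zeros, because all the relevant Wronskians are elementary; see \cite{kpt,bklnz}. Disconjugate equations of second order reduce to Riccati equations, and the theory of Khovanskii \cite{khov} gives a bound which is free of the coefficients but exponential in the number of summands.

For higher orders there is no such reduction. Qualitative results on germs of solutions of a fixed equation are available \cite{adh}, but we know of no published bound, even an ineffective one, that is uniform in the coefficients. The difficulty is that the Wronskians are transcendental, while the parameters range over a noncompact set containing every kind of singular perturbation, turning point and confluence of singularities.

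\subsection{Main theorems}
It turns out that the first order case is typical.

\begin{Thm}\label{main}
Let $L_1,\dots,L_\nu$ be monic linear differential operators of total order $n$, and let $R_j$ be an operator of order less than that of $L_j$. Assume that all their coefficients are real rational functions of degree at most $m$ without poles on $I$. Then the space
\[
 V=\{R_1y_1+\dots+R_\nu y_\nu:\ L_1y_1=\dots=L_\nu y_\nu=0\}
\]
satisfies
\[
 \osc V\le (nm)^C\,\max_j\osc L_j .
\]
In particular, if all $L_j$ are disconjugate on $I$, then any nonzero function from $V$ has at most $(nm)^C$ zeros there.
\end{Thm}

Nothing is assumed about the size of the coefficients, the length of $I$, the singular points or the monodromy.

\begin{Cor}\label{cor:sys}
Let $A,\xi,\eta$ have degree at most $m$, and let $V_i$ be the space of the $i$th components of solutions of \eqref{sys}. Then any nonzero function from $V_\xi$ has at most $(nm)^C\max_i\osc V_i$ zeros on $I$. If $\dim V_\eta=n$, then $\osc V_\xi\le(nm)^C\osc V_\eta$.
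\end{Cor}

Thus all scalar equations of order $n$ derived from one system have the same oscillation, up to a polynomial factor. The second theorem bounds it explicitly. We write $|\cdot|$ for Euclidean and operator norms, $\|\cdot\|$ for the Frobenius norm, and $E$ for the identity matrix.

\begin{Thm}\label{skew}
If $A$ and $\xi$ have degree at most $m$, then
\[
 \osc V_\xi\le Cn^{3/2}\Bigl(n^3m+\int_I\|A-A^{\top}\|\,dt\Bigr).
\]
In particular, for a symmetric matrix $A(t)$ of any size, nonzero functions from $V_\xi$ have at most $Cn^{11/2}m$ zeros on $I$.
\end{Thm}

\begin{Rem}
The degree cannot be dropped from Theorem~\ref{main}: the functions $2$ and $2+\sin Mt$ solve first order equations, and their difference oscillates as fast as we please. Symmetry in Theorem~\ref{skew} cannot be weakened to reality of the spectrum. The system $\dot x_1=Mt(x_1-tx_2)$, $\dot x_2=M(x_1-tx_2)$ has a nilpotent matrix, yet $\ddot x_2=-Mx_2$.
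\end{Rem}

Theorem~\ref{skew} is proved in \S\ref{sec:flag}. In \S\ref{sec:sym} we attach to a disconjugate operator a nearly symmetric system of polynomial degree and deduce Theorem~\ref{main} from one lemma, proved in \S\ref{sec:principal}. Applications to Fuchsian systems and elliptic integrals are given in \S\ref{sec:disc}.

\section{From a slowly turning flag to disconjugacy}\label{sec:flag}

\subsection{The derived flag}
We use P\'olya's criterion \cite[Ch.~3]{coppel}: if the Wronskians $W(y_1,\dots,y_k)$, $k=1,\dots,r$, have no zeros, then $y_1,\dots,y_r$ span a Chebyshev space. Conversely, a monic operator with analytic coefficients which is disconjugate on a compact interval is a product of real analytic first order factors there. In particular, its adjoint is disconjugate too.

The index $\osc$ is subadditive when $I$ is cut into pieces. It suffices to bound it uniformly on relatively compact subintervals, since one can pass to the limit in the deleted points.

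The derivatives of $y=\xi x$ are $y^{(k)}=\xi_kx$, where
\begin{equation}\label{rec}
 \xi_0=\xi,\qquad \xi_{k+1}=\dot\xi_k+\xi_kA.
\end{equation}
Put $\omega_k=\xi_0\wedge\dots\wedge\xi_{k-1}$, and let $r$ be the largest $k$ with $\omega_k\not\equiv0$. If the degree is at most $m$, each $\omega_k$ is proportional to a polynomial of degree at most $n^2m$. Away from the zeros of $\omega_r$, the row $\xi_r$ is a combination of the preceding ones, so that $V_\xi$ is the null space of a monic operator of order $r$. There we have the flag $F_1(t)\subset\dots\subset F_r(t)$, where $F_k$ is spanned by $\xi_0,\dots,\xi_{k-1}$. Let $\Pi_k$ be the orthogonal projector on $F_k$. A change of time does not affect the flag, and a substitution $x=G\tilde x$ replaces $F_k$ by $F_kG$.

That the motion of this flag governs oscillation is a known principle \cite{ny,dls}. We need a version insensitive to a huge diagonal term in $A$.

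\subsection{A criterion for the Chebyshev property}
The first lemma is the nested volume sampling used by Shah and Urschel \cite[\S3]{su} for Gaussian elimination.

\begin{Lem}\label{chain}
For any flag $F_1\subset\dots\subset F_r\subseteq\R^n$ with $\dim F_k=k$, there are sets of indices $S_1\subset\dots\subset S_r$ with $|S_k|=k$ such that the coordinate projections satisfy $|v_{S_k}|\ge n^{-3/2}|v|$ for all $v\in F_k$.
\end{Lem}

\begin{proof}
Let the rows of a matrix $U^k$ be an orthonormal basis of $F_k$. The numbers $(\det U^k_S)^2$ form a probability distribution on the $k$-element sets $S$ of columns. Lyons \cite[\S6]{lyons} proved that these distributions increase stochastically with the subspace. By Strassen's theorem they are therefore the marginals of a random chain $S_1\subset\dots\subset S_r$.

By Cramer's rule, $(\det U^k_S)^2\|(U^k_S)^{-1}\|^2$ is the sum of the squared minors of order $k-1$ of $U^k_S$. Summation over $S$ and the Cauchy--Binet formula show that $\|(U^k_{S_k})^{-1}\|^2$ has expectation at most $k(n-k+1)$. These numbers add up to at most $n^3$, so some chain has $\|(U^k_{S_k})^{-1}\|^2\le n^3$ for all $k$.
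\end{proof}

\begin{Lem}\label{crit}
Let $\e=n^{-3/2}/10$. Suppose that on a compact interval free of zeros of $\omega_r$ a substitution $x=U(t)z$ brings the system to the form $\dot z=(\Lambda+K)z$, where $\Lambda=\diag(\la_i)$ is real and no difference $\la_i-\la_j$ changes sign. Suppose also that for some constant orthogonal matrix $U_0$ and all $t,t',k$,
\[
 \int\|K\|\,dt\le\e,\qquad |U(t)-U_0|\le\e,\qquad |\Pi_k(t)-\Pi_k(t')|\le\e .
\]
Then $V_\xi$ is Chebyshev on this interval.
\end{Lem}

\begin{proof}
Following Levinson \cite{lev}, we seek a fundamental matrix for $z$ in the form $Z\exp\int\Lambda$, where
\begin{equation}\label{levinson}
 Z_{ij}(t)=\delta_{ij}+\int_{t_{ij}}^t\exp\Bigl(\int_u^t(\la_i-\la_j)\Bigr)(KZ)_{ij}(u)\,du .
\end{equation}
Here $t_{ij}$ is the left endpoint if $\la_i\le\la_j$ throughout, and the right one otherwise. The exponentials are then at most $1$, so the integral term has Frobenius norm at most $\e\sup|Z|$. By contraction, there is a solution with $\|Z-E\|\le2\e$. Hence $|UZ-U_0|\le4\e$.

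Fix $t'$ and apply Lemma~\ref{chain} to the flag $F_k(t')U_0$. A unit vector $v\in F_k(t)$ lies within $\e$ of $F_k(t')$, so
\[
 |(vUZ)_{S_k}|\ge(1-\e)n^{-3/2}-5\e>0 .
\]
Let $y_j$ be the entries of the row $\xi UZ\exp\int\Lambda$. The last inequality says that the Wronskian of the $y_j$ with $j\in S_k$ never vanishes. As $\dim V_\xi=r$, P\'olya's criterion applies.
\end{proof}

\subsection{Proof of Theorem~\ref{skew}}
Work on a compact subinterval. Put $S=\frac12(A+A^\top)+D/\chi$, where $D$ is an arbitrarily small constant diagonal matrix such that $S(t)$ has simple spectrum for some $t$. For almost every $v\in\R^n$, the determinant $\det(v,\chi Sv,\dots,(\chi S)^{n-1}v)$ is a nonzero polynomial of degree at most $n^2m$. It vanishes where $S$ has a multiple eigenvalue, and where $v$ is orthogonal to an eigenvector of $S$.

Delete the points of multiple spectrum and the zeros of $\omega_r$, at most $2n^2m$ in all. On the remaining intervals $S=Q\Lambda Q^\top$ with an analytic orthogonal matrix $Q$. By the Crofton formula, a curve in real projective space that meets almost every hyperplane at most $d$ times has length at most $\pi d$. Applied to the columns of $Q$, this gives $\int\|\dot Q\|\le\pi n^3m$. Applied to the lines $\R\omega_k$, it gives $\sum_k\int|\dot\Pi_k|\le\pi n^3m$, because the angle between two decomposable multivectors is at least the largest principal angle between their subspaces.

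The substitution $x=Qz$ yields $K=Q^\top(A-S)Q-Q^\top\dot Q$. Cut further, so that $\|A-S\|+\|\dot Q\|+\sum_k|\dot\Pi_k|$ has integral at most $\e$ over each piece. Lemma~\ref{crit} applies inside every piece, and the number of pieces is as asserted.\qed

\section{From a disconjugate equation to a symmetric system}\label{sec:sym}

From now on $a\preceq b$ means $|a|\le(nm)^Cb$. We use a \emph{time} $s$ which is either \emph{linear}, $s=t$, or \emph{logarithmic}, $t=t_0\pm e^s$. The dot and $\partial$ denote differentiation in $s$. In either time our operators can be written as monic operators in $\partial$ whose coefficients are rational in $t$ of degree $\preceq1$.

\subsection{Algebraic functions}
Let $f\not\equiv0$ be a branch of an algebraic function of $t$ of degree at most $\delta$, where $\delta\ge2$. Its \emph{special points} are the zeros, poles and ramification points of all its continuations; there are at most $C\delta^2$ of them in the $t$-plane. Unless it is constant, $f$ takes each value at most $\delta$ times. So a real branch has total variation at most $2\delta\sup|f|$. The next lemma is a simple case of the principles behind complex cells \cite{bn}.

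\begin{Lem}\label{alg}
\textup{(a)} If a disk of radius $\rho$ in the $s$-plane contains no special points, with $\rho\le1$ in logarithmic time, then $|\dot f/f|\le C\delta/\rho$ at its center.

\textup{(b)} In logarithmic time, suppose that the strip $a<\Re s<b$ contains no special points, and that $f$ is real with $|f|\le1$ on $(a,b)$. Then $|\dot f(s)|\le\delta^Ce^{-d/2\delta}$ whenever $d=\min(s-a,b-s)\ge2$.
\end{Lem}

\begin{proof}
(a) The image of $\log f$ cannot contain $\delta+1$ points congruent modulo $2\pi i$, so it contains no disk of radius greater than $\pi\delta$. Apply Bloch's theorem.

(b) The function $f$ has a period $2\pi ik$ with $1\le k\le\delta$. By (a), $|\dot f/f|\le C\delta$ at distance at least $1$ from the edges of the strip. The Fourier expansion then gives $\dot f/f=\kappa+O(\delta^2e^{-d/\delta})$, where $k\kappa$ is an integer. If $\kappa=0$, we are done. Otherwise $|\kappa|\ge1/\delta$, and in the region $d\ge C\delta\log\delta$ the modulus $|f|$ grows towards one of the ends at a rate of at least $1/2\delta$. Hence $|f|\le\delta^Ce^{-d/2\delta}$, and (a) finishes the proof.
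\end{proof}

\subsection{The Sturm sequence of an operator}
The \emph{symbol} of $P=\sum a_k\partial^k$ is the polynomial $\sum a_k\mu^k$. Let $P'=Ps-sP=\sum ka_k\partial^{k-1}$, which corresponds to differentiating the symbol in $\mu$. Then $(\partial P)'=\partial P'+P$.

Let $M$ be monic of order $n$. We run the Euclidean algorithm on $M$ and $M'$, as Sturm did for polynomials. Let $\xi_i$ be the remainder of $\partial^iM'/n$ modulo left multiples of $M$. Expand $\xi_0,\dots,\xi_{n-1}$ in the basis $\partial^{n-1},\dots,\partial,1$, and let $D_k$ be the leading principal minors of the resulting matrix, $D_0=D_1=1$.

Where all $D_k\ne0$, the span of $\xi_0,\dots,\xi_{k-1}$ contains a unique monic operator $P_k$ of order $n-k$. Modulo $M$, the operator $\partial P_k$ lies in the span of $P_1,\dots,P_{k+1}$. Comparing orders, we get
\[
 \partial P_k=P_{k-1}+\alpha_kP_k+\beta_kP_{k+1},\qquad
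 \beta_k=D_{k+1}D_{k-1}/D_k^2\quad(k<n),
\]
where $P_0=M$ and $P_{n+1}=0$.

If all $\beta_k>0$, put $g_k=\sqrt{\beta_1\cdots\beta_{k-1}}$. The column $p$ of the operators $p_k=g_kP_k$ will be called the \emph{Sturm frame} of $M$. It satisfies
\begin{equation}\label{frame}
 \partial p=Jp+eM,\qquad p'=Yp,\qquad p_1=M'/n,
\end{equation}
where $e=(1,0,\dots,0)^\top$, the matrix $J$ is \emph{symmetric} and tridiagonal, and $Y$ is strictly upper triangular. In particular, $Ye=0$ and $Y^n=0$. Applying the prime to the first identity gives a relation of Calogero--Moser type (cf.\ \cite{kks}):
\begin{equation}\label{cm}
 E+\dot Y+YJ-JY=n\,ee^\top .
\end{equation}

\subsection{The heat flow and the Principal Lemma}
Disconjugacy does not imply that $\beta_k>0$, so we first deform the operator. Put
\[
 T_\tau P=P-\frac\tau2P''+\frac1{2!}\Bigl(\frac\tau2\Bigr)^2P''''-\cdots .
\]
This one-parameter group is the backward heat flow on symbols. It plays the role of the splitting of multiple roots in the theory of hyperbolic equations \cite{nuij,ds}. It commutes with the prime, with multiplication by functions on either side, and with taking adjoints. Moreover, $T_\tau(\partial P)=\partial T_\tau P-\tau(T_\tau P)'$.

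Let $L$ be monic of order $n$, let $p$ be the Sturm frame of $M=T_\tau L$, and put $q=T_{-\sigma}p$. Applying $T_{-\sigma}$ to \eqref{frame}, we obtain
\begin{equation}\label{shift}
 \partial q=(J-\sigma Y)q+e\,T_{\tau-\sigma}L,\qquad q'=Yq,\qquad q_1=(T_{\tau-\sigma}L)'/n .
\end{equation}
For $\sigma=\tau$ this says that in the variables $x=qy$ the equation $Ly=0$ becomes
\begin{equation}\label{jsys}
 \dot x=(J-\tau Y)\,x .
\end{equation}
If a row $\psi$ solves $\dot\psi=-\psi(J-\sigma Y)$, then $\partial(\psi q)=(\psi e)\,T_{\tau-\sigma}L$. Therefore
\begin{equation}\label{adj}
 (T_{\tau-\sigma}L)^*(\psi e)=0 .
\end{equation}

Call $\tau>0$ \emph{good} at a point $s$ if at this point $T_\tau L$ has all $D_k\ne0$ and all $\beta_k>0$, and if $Y$ and the eigenvalues $\la_i$ of $J$ satisfy
\begin{equation}\label{good}
 |\la_i-\la_j|>\frac{\sqrt\tau}{2n}\quad(i\ne j),\qquad \|Y\|<\frac{10n^3}{\sqrt\tau}.
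\end{equation}
Multiplying the time by $\sqrt\tau$ reduces these conditions to the case $\tau=1$.

All large $\tau$ are good. Indeed, after this rescaling $L$ tends to $\partial^n$ as $\tau\to\infty$, together with all derivatives of its coefficients. For $L=\partial^n$ and $\tau=1$, the $P_k$ are Hermite polynomials in $\partial$, with $\beta_k=n-k$ and $\|Y\|\le n$. The $\la_i$ are then the roots of $T_1\mu^n$, which are at least $1/n$ apart (Lemma~\ref{heat} below).

Let $\tau_*(s)$ be the supremum of the values that are not good, or zero if there are none. Suppose the coefficients of $L$ have degree $\preceq1$. Then the minors $D_k$, the characteristic polynomial of $J$ and the squares of the entries of $Y$ are rational in $(t,\tau)$ of degree $\preceq1$. When it is positive, $\tau_*$ is the largest real root of
\[
 \prod_kD_k\cdot\prod_{i<j}\bigl(4n^2(\la_i-\la_j)^2-\tau\bigr)\cdot\bigl(\tau\|Y\|^2-100n^6\bigr),
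\]
with the denominators cleared. So the interval splits into $\preceq1$ pieces, on each of which $\tau_*$ is a monotone algebraic function of $t$ of degree $\preceq1$.

\begin{Lem}[Principal Lemma]\label{principal}
There is $N\preceq1$ with the following property. If $L$ is disconjugate on an $s$-interval of length $\ell$, where $\ell\le1$ in logarithmic time, then $\tau_*\le(N/\ell)^2$ at some point of this interval.
\end{Lem}

We postpone the proof to \S\ref{sec:principal}. For a fixed good $\tau$ we always write $J=Q\Lambda Q^\top$ with $Q$ orthogonal. The $\la_j$ and the entries of $Q$ are algebraic of degree $\preceq1$, since $Q_{ij}^2$ is a rational function of $t$ and $\la_j$.

\subsection{Proof of Theorem~\ref{main}: short intervals}\label{sec:short}
After cutting $I$ at fewer than $\sum_j\osc L_j$ points, we may assume that all $L_j$ are disconjugate, and we must show that $\osc V\preceq1$. We may also assume $I$ bounded. Note that $V=V_\xi$ for the direct sum of the companion systems of the $L_j$, which has degree $\preceq1$.

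Cut at $\preceq1$ more points, so that $\omega_r$ has no zeros and, in linear time, the function $\tau_*$ of each $L_j$ is monotone. Applying Lemma~\ref{principal} on the side of $t$ where $\tau_*$ is larger, we get
\[
 \tau_*(t)\le N^2/|t-t_0|^2,
\]
where $t_0$ is the endpoint nearest to $t$. It remains to treat the half of the interval adjacent to $t_0$.

On a piece $\rho\le|t-t_0|\le2\rho$ of this half, take $\tau=2N^2/\rho^2$ and pass to the direct sum of the systems \eqref{jsys}. By \eqref{good}, $\int\|\tau Y\|\,dt\preceq1$. The new variables differ from the old ones by a rational substitution followed by the diagonal matrix of the $g_k$. Hence the entries of the projectors $\Pi_k$ have rational squares of degree $\preceq1$. So these entries, like those of $Q$, have total variation $\preceq1$. The differences of eigenvalues change sign $\preceq1$ times. After $\preceq1$ further cuts, Lemma~\ref{crit} applies with $U=Q$.

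Now pass to the logarithmic time $s=\log|t-t_0|$. We have proved that \emph{$\osc V\preceq1$ on every $s$-interval of length $\preceq1$.}

\subsection{Proof of Theorem~\ref{main}: long intervals}
Repeat the construction in logarithmic time. Cut the $s$-axis into $\preceq1$ intervals on which the new functions $\tau_*$ are monotone, and discard a unit segment at each end. On what is left, $\tau_*\le N^2$ by Lemma~\ref{principal}. Fix $\tau=2N^2$. For each $L_j$, cut further at the real parts of the special points of the $\beta_k$, of the entries of $Q$ and $Y$, and of the functions $(1+|\la_i-\la_k|)^{-1}$.

It suffices to consider a finite interval $(a,b)$ inside one of the resulting pieces. Let $\ell$ be its length, $s_*$ its midpoint, and $d=\min(s-a,b-s)$. By \S\ref{sec:short}, we may restrict ourselves to the part $d\ge d_0$, where $d_0$ is as large a power of $nm$ as we need. In particular, $\ell\ge2d_0$.

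Call a quantity \emph{flat} if it is $\preceq e^{-\gamma d}$, where $1/\gamma=2\delta$ and the integer $\delta\preceq1$ bounds the degrees of the listed functions. By Lemma~\ref{alg}(b), the functions $Q$, $Y$ and $(1+|\la_i-\la_k|)^{-1}$ have flat derivatives. Any function with a flat derivative differs from its value at $s_*$ by a flat quantity. Steps 1 and 2 concern a single operator $L=L_j$, whose order we call $n$.

\smallskip
\emph{Step 1. Splitting into constant blocks.}
Put $K_0=-\tau Q^\top YQ$, so that $|K_0|\le\kappa$ with $1\le\kappa\preceq1$. Divide the spectrum of $J(s_*)$ into clusters at the gaps exceeding $G=C_0n^2\kappa$, where $C_0$ is a large absolute constant. In each cluster $c$ choose an eigenvalue $\la_c$. Surround the convex hull of the numbers $(\la_i-\la_c)(s_*)$, $i\in c$, by a contour at distance $G/3$.

For $d\ge d_0$, all the numbers $\la_i-\la_c$ stay at distance at least $G/4$ from this contour. For $\mu$ on the contour, $(\mu+\la_c-\Lambda)^{-1}$ has a flat derivative, and hence so does $(\mu+\la_c-\Lambda-K_0)^{-1}$. Integrate in $\mu$. The spectral projector $\Pi^c$ of $\Lambda+K_0$ and the matrix $(\Lambda+K_0-\la_c)\Pi^c$ are therefore $\preceq1$ and have flat derivatives. Moreover, $\Pi^c$ is within $Cn\kappa/G\le1/2n$ of the coordinate projector $\Pi^c_0$.

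The matrix $S=\sum_c\Pi^c\Pi^c_0$ thus satisfies $|S-E|\le1/2$, and $x=QSw$ transforms \eqref{jsys} into
\begin{equation}\label{blocks}
 \dot w=\Bigl(\bigoplus_c\bigl(\la_c(s)+B_c\bigr)+\text{flat}\Bigr)w .
\end{equation}
Here the $B_c\preceq1$ are constant real matrices, defined by requiring that the $\la_c+B_c$ be the blocks of $S^{-1}(\Lambda+K_0)S$ at $s_*$.

\smallskip
\emph{Step 2. Every eigenvalue $\zeta$ of $B_c$ has $\Im\zeta\preceq1/\ell$.}
Freeze all matrices at $s_*$. Put $H=J-\tau Y-\la_c-\zeta$ and $\Pi=Q\Pi^cQ^\top$, so that $H\Pi=\Pi H\preceq1$. Take a unit row $\eta$ with $\eta H=0$ and $\eta\Pi=\eta$.

We first show that $\eta e$ is not too small. For $\eta_k=\eta Y^k$, relation \eqref{cm} gives by induction
\[
 \eta_kH=-k\eta_{k-1}+r_k,\qquad r_0=0,\quad
 r_k=r_{k-1}Y+n(\eta_{k-1}e)e^\top-\eta_{k-1}\dot Y .
\]
Since $Ye=0$, we have $|r_k|\le(nm)^{Cn}(|\eta e|+|\dot Y|)$. Multiply the identity by $\Pi$ and descend from $\eta_n=0$. This yields $1=|\eta\Pi|\le(nm)^{Cn}(|\eta e|+|\dot Y|)$. As $\dot Y(s_*)\preceq e^{-\gamma\ell/2}$ and $d_0$ is large,
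\begin{equation}\label{pairing}
 |\eta e|\ge(nm)^{-Cn}.
\end{equation}

Let $1\le B\preceq1$ bound all the norms $|B_{c'}-\zeta|$. On the window of length $\ell'=\gamma\ell/8B$ centered at $s_*$, flat quantities are $\preceq e^{-3\gamma\ell/8}$. There we seek a solution of the system adjoint to \eqref{blocks} in the form
\[
 \exp\Bigl(-\int(\la_c+\zeta)\Bigr)\bigl(\eta\,Q(s_*)S(s_*)+\phi(s)\bigr).
\]
Without the flat term, $\phi=0$ would do. As in \eqref{levinson}, integrate the equation for the block $c'$ of $\phi$ from the end of the window dictated by the sign of $\la_{c'}-\la_c$. The kernels are at most $e^{B\ell'}=e^{\gamma\ell/8}$, so contraction gives a solution with $\phi\preceq\ell e^{-\gamma\ell/4}$.

By \eqref{adj} and \eqref{pairing}, $L^*$ then has a solution $\exp(-\int(\la_c+\zeta))\,(1+\phi_1)$ with $|\phi_1|\le1/2$ on the window. If $\ell'|\Im\zeta|\ge\pi(n+2)$, its real part changes sign at least $n$ times. This is impossible, because $L^*$ is disconjugate.

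\smallskip
\emph{Step 3. Shearing.}
A constant orthogonal substitution brings each $B_c$ to the real Schur form. This form is upper triangular, except for diagonal cells $\left(\begin{smallmatrix}\alpha&u\\v&\alpha\end{smallmatrix}\right)$ with $0<|v|\le|u|$. By Step 2, $\sqrt{|uv|}\preceq1/\ell$.

Multiply the $k$th variable of the block by $\theta_k$, where $\theta_1=1$ and $\theta_{k+1}/\theta_k=e^{\gamma d/2n}$. Inside a cell, use the ratio $\min(e^{\gamma d/2n},\sqrt{|u/v|})$ instead. Flat terms are amplified by at most $e^{\gamma d/2}$. Hence all off-diagonal and flat terms become $\preceq e^{-\gamma d/2n}+1/\ell$.

Do this for all $L_j$ at once, with $n$ the total order, and cut at the corners of the functions $\theta_k$. In the resulting variables $z$ the direct sum has the form $\dot z=(\widetilde\Lambda+K)z$ with $\int\|K\|\,ds\preceq1$. The entries of the diagonal matrix $\widetilde\Lambda$ are of the form $\la_c+\mathrm{const}$, so their differences change sign $\preceq1$ times.

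It remains to control the flag. By construction $z=\Theta\,\Phi(s)\,g\,x^0$. Here $x^0$ differs from the companion variables by a rational substitution, $\Theta$ and $g$ are the diagonal matrices of the $\theta_k$ and the $g_k$, and $\Phi$ has a flat derivative with $|\Phi^{\pm1}|\le2$. The $\beta_k$ are rational and have no zeros or poles in the strip. So $g\bar g^{-1}-E$ is flat for a diagonal matrix $\bar g$ with entries $\mathrm{const}\cdot e^{js/2}$, $j\in\mathbb Z$, $j\preceq1$. Put
\[
 \tilde x=\Theta\,\Phi(s_*)\,\bar g\,x^0 .
\]
Then $\tilde x=Uz$ with $U-E\preceq e^{-\gamma d/2}$, so $|U-E|\le\e$ if $d_0$ is large. On the other hand, $\tilde x$ differs from the companion variables by a substitution rational in $e^{\gamma s/2n}$ of degree $\preceq1$. In the variables $\tilde x$, the projectors $\Pi_k$ therefore have total variation $\preceq1$. After $\preceq1$ more cuts, Lemma~\ref{crit} applies with $U_0=E$. Theorem~\ref{main} is proved.\qed

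\begin{proof}[Proof of Corollary~\ref{cor:sys}]
By \eqref{rec} and Cramer's rule, each $V_i$ is the null space of a monic operator whose coefficients have degree $\preceq1$. Cut $I$ at their poles. The space $V_\xi$ is contained in $\sum_i\xi^iV_i$, where the $\xi^i$ are the entries of $\xi$, and this gives the first assertion. If $\dim V_\eta=n$, then $\xi$ is a rational combination of $\eta_0,\dots,\eta_{n-1}$. So $V_\xi=RV_\eta$ for an operator $R$ of order less than $n$ and degree $\preceq1$, and Theorem~\ref{main} applies between the poles.
\end{proof}

\section{Symbols of disconjugate operators}\label{sec:principal}

The proof of Lemma~\ref{principal} is a continuity argument in $\tau$. Disconjugacy forces slowly varying roots of the symbol to be nearly real. The heat flow makes such roots real and pushes them apart, and this improves the inequalities \eqref{good}. We do not need to factor $L$ according to the scales of its exponents, a process in which the degrees would multiply at every step.

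\subsection{Location of the roots}

\begin{Lem}\label{chirp}
Let $0<\theta\le1/2n$ and $R\ge Cn^4/\theta^2$. Let $M$ be a real monic operator, disconjugate on $[-R,R]$, with symbol $f(s,\mu)=\prod_{j=1}^n(\mu-\mu_j(s))$. Suppose that the $\mu_j$ are holomorphic for $|s|\le R$ and that $|\mu_j(s)-\mu_j(0)|\le2|\mu_j(0)|/R$. Then
\[
 |\Im\mu_j(0)|\le\theta\,(1+|\Re\mu_j(0)|),\qquad j=1,\dots,n.
\]
\end{Lem}

\begin{proof}
The function $h(v)=\frac12+\sqrt{\frac14+v^2}$ is $1$-Lipschitz and at most $1+|v|$. Choose $\vartheta\in[\theta/2,\theta]$ at distance at least $\theta/4n$ from all the ratios $\Im\mu_j(0)/h(\Re\mu_j(0))$. We test $M$ on the function
\[
 u=(R+s)^{\kappa}(R-s)^{\bar\kappa},\qquad \kappa=\tfrac12R\,(1+i\vartheta).
\]
Its logarithmic derivative is $\rho=(-s/R+i\vartheta)H$, where $H=R^2/(R^2-s^2)=h(\Re\rho)$. Thus $\rho$ traverses the curve $\Im\rho=\vartheta h(\Re\rho)$ from right to left. If the assertion fails, some root $\mu_j(0)$ lies above this curve.

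Fix $s$ and write $\rho=\rho(s)$. The distance $\Delta_j=|\rho-\mu_j(0)|$ satisfies $2\Delta_j\ge(\theta/4n)(H-\Delta_j)$, so $\Delta_j\ge\theta H/9n$. Since $|\rho|\le2H$, the root $\mu_j$ moves by at most $(38n/\theta R)\Delta_j$ on the whole disk.

Put $r=40n^2/\theta H$ and write $u(s')=u(s)e^{\rho(s'-s)}v(s')$. On the disk $|s'-s|\le2r$, the second derivative of $\log u$ is $O(H^2/R)$, and so $v=1+O(n^4/\theta^2R)$. In the Leibniz formula
\[
 \frac{Mu}{u}(s')=\sum_k\partial_\mu^kf(s',\rho)\,\frac{v^{(k)}(s')}{k!\,v(s')}
\]
we have $|\partial_\mu^kf/f|\le(r/2)^k$. By the Cauchy estimates for $v$, the function $g=Mu/u$ satisfies
\[
 |g(s')/f(0,\rho)-1|\le1/2\qquad\text{for }|s'-s|\le r .
\]
Hence $|\dot g/g|\le1/r<\Im\rho$ at $s$. So $\arg Mu$, like $\arg u$, is strictly increasing.

Choose $a$ close to $-R$ and $b$ close to $R$ with $u(a)$ and $u(b)$ real. Let $\arg u$ increase by $\pi k_0$ on $[a,b]$, so that $\Re u$ has $k_0$ zeros there. Along the whole curve, $\arg(\rho-\mu_j(0))$ changes by less than $\pi$ for a root below the curve, and by less than $-\pi$ for a root above it. Therefore $\arg Mu$ increases by less than $\pi(k_0+n-1)$ on $[a,b]$, and $\Re Mu$ has fewer than $k_0+n$ zeros.

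On the other hand, $M=(\partial-r_n)\cdots(\partial-r_1)$ with real analytic $r_k$. Put $u_0=u$ and $u_k=(\partial-r_k)u_{k-1}$. Then $u_k/u_{k-1}$ is asymptotic to $(\kappa-k+1)/(R+s)$ at $-R$, and to $-(\bar\kappa-k+1)/(R-s)$ at $R$. As $2n\theta\le1$, the numbers $\Re u_k$ have the same sign at $a$ and alternate at $b$. So the modulus of $e^{-\int r_k}\Re u_{k-1}$ increases at $a$ and decreases at $b$. By Rolle's theorem, $\Re u_k$ has more zeros in $(a,b)$ than $\Re u_{k-1}$. Thus $\Re Mu$ has at least $k_0+n$ zeros, a contradiction.
\end{proof}

The next lemma localizes the arguments of de Bruijn \cite{db} and of Csordas, Smith and Varga \cite{csv}.

\begin{Lem}\label{heat}
Suppose all roots of a real polynomial $f$ of degree $n$ satisfy $|\Im\mu|\le(1+|\Re\mu|)/44n^2$. Then the roots of $T_1f$ in the disk $|\mu|\le6n$ are real, simple and at least $1/n$ apart.
\end{Lem}

\begin{proof}
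At distance at least $n$ from the roots of $f$ we have $|f^{(k)}/f|\le1$. There $|T_\sigma f/f-1|\le e^{1/2}-1<1$ for $0\le\sigma\le1$. So every root of $T_\sigma f$ lies within $n$ of a root of $f$.

Choose $\rho\in[10n,21n^2]$ differing by at least $5n$ from the moduli of all roots of $f$. The roots of $T_\sigma f$ split into \emph{inner} ones, with $|\mu|\le\rho-4n$, and \emph{outer} ones, with $|\mu|\ge\rho+4n$. Except for finitely many $\sigma$ they are simple, and the inner roots obey
\[
 \frac{d\mu_j}{d\sigma}=\sum_{i\ne j\ \mathrm{inner}}\frac1{\mu_j-\mu_i}+F(\mu_j),\qquad
 F(\mu)=\sum_{i\ \mathrm{outer}}\frac1{\mu-\mu_i}.
\]
On the inner disk, $F$ is real for real $\mu$ and has derivative at most $1/64n$.

Let $h$ be the largest imaginary part of an inner root; initially $h\le1/2$. While $h>0$, the conjugate root contributes $-1/2h$ to $dh/d\sigma$, and the other inner roots contribute nonpositive terms. So $d(h^2)/d\sigma\le-1+h^2/32n\le-1/2$. Hence all inner roots are real for $\sigma\ge1/2$.

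Now let $g$ be the least gap between them. The $k$th root on either side of the closest pair is at distances at least $kg$ and $(k+1)g$ from its two members. Therefore
\[
 \frac{dg}{d\sigma}\ge\frac2g-\frac2g\sum_{k=1}^{n-1}\frac1{k(k+1)}-\frac g{64n}=\frac2{ng}-\frac g{64n}.
\]
So $d(g^2)/d\sigma\ge2/n$ while $g\le1$, and $g^2\ge1/n$ at $\sigma=1$.
\end{proof}

\subsection{Wronskians of functions close to exponentials}
Below, $R$ is a sufficiently large power of $nm$, and $o(1)$ stands for any quantity $\preceq1/R$. The exponents implicit in $\preceq$ do not depend on $R$.

\begin{Lem}\label{wkb}
Let $z_1,\dots,z_k$, $k\le n+1$, be holomorphic and without zeros for $|s|<R/2$, and put $\rho_j=\dot z_j/z_j$. Suppose that $\rho_j-\rho_i=(c_j-c_i)(1+o(1))$ for some complex constants with $|c_j-c_i|\ge1/10n$, $i\ne j$. Then for $|s|<R/4$,
\[
 W(z_1,\dots,z_k)=z_1\cdots z_k\prod_{i<j}(c_j-c_i)\cdot(1+o(1)).
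\]
\end{Lem}

\begin{proof}
We have $W(z_1,\dots,z_k)=z_1W(\tilde z_2,\dots,\tilde z_k)$ with $\tilde z_j=(\rho_j-\rho_1)z_j$. This step adds $\partial\log(\rho_j-\rho_1)$ to $\rho_j$. As long as the relative errors are below $1/2$, the Cauchy estimate bounds this term by $Cn/R$ on a disk whose radius is smaller by $R/4k$. After all $k-1$ steps, the relative errors have grown by at most $Cn^3/R$.
\end{proof}

\subsection{Proof of Lemma~\ref{principal}}
Take $N=R^5$, and suppose that $\tau_*>(N/\ell)^2$ on the whole interval. By Lemma~\ref{alg}(a), there are a constant $\tau$ and a subinterval $I_1$, with $\ell/R^2\preceq|I_1|$, on which $(1-R^{-2})\tau<\tau_*<\tau$. Rescale the time so that $\tau=1$. Then $R^3\preceq|I_1|$, and the value $1$ is good on $I_1$. Let $J=Q\Lambda Q^\top$ and $Y$ belong to $T_1L$.

The monic operators
\[
 M_j=(-1)^ne^{\int\la_j}L^*e^{-\int\la_j},\qquad j=1,\dots,n,
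\]
are real and disconjugate on $I_1$. Their coefficients are rational in $(t,\la_j)$ of degree $\preceq1$, so the roots of their symbols are algebraic of degree $\preceq1$. Consider these roots, the differences $\la_i-\la_j$, and the entries of $Q$ and $Y$. Together they have $\preceq1$ special points. By Lemma~\ref{alg}(a), we can choose the origin so that $[-R,R]\subset I_1$ and each of these functions $f$ is holomorphic with
\begin{equation}\label{slow}
 |\dot f|\le R^{-2}|f|\qquad\text{for }|s|\le R .
\end{equation}
We shall show that $1-\sigma$ is good at $s=0$ for all $\sigma\in[0,R^{-2}]$. This contradicts $1-R^{-2}<\tau_*(0)<1$.

\smallskip
\emph{Step 1. A better bound for $Y$.}
Put $w=Q^\top e$ and $\widehat Y=Q^\top YQ$. By \eqref{good} and \eqref{slow}, $\dot Y=o(1)$, so \eqref{cm} reads
\[
 \delta_{ij}+(\la_j-\la_i)\widehat Y_{ij}=nw_iw_j+o(1).
\]
After changing the signs of some columns of $Q$, we get $w_i=n^{-1/2}+o(1)$. At $s=0$ it follows that $|\widehat Y_{ij}|\le4n$ for $i\ne j$. The identity $\widehat Yw=0$ then gives $|\widehat Y_{ii}|\le8n^2$. Thus $\|Y(0)\|\le8n^3$.

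\smallskip
\emph{Step 2. Solutions in the complex domain.}
The substitution $x=Qz$ turns $\dot x=(J-\sigma Y)x$ into $\dot z=(\Lambda+K)z$ with $K\preceq R^{-2}$. Solve \eqref{levinson} on the square $|\Re s|+|\Im s|\le R$, integrating along segments issuing from $\pm R$. These segments make angles of at most $\pi/4$ with the real axis, and each $\la_i-\la_j$ equals its real value at the origin times $1+o(1)$. So the exponentials still have modulus at most $1$. We obtain a holomorphic fundamental matrix
\[
 X_\sigma=QZ_\sigma\exp\textstyle\int\Lambda,\qquad Z_\sigma=E+o(1).
\]
By Step 1, the entries of the row $e^\top X_\sigma$ are $n^{-1/2}e^{\int\la_i}(1+o(1))$, and those of the column $X_\sigma^{-1}e$ are $n^{-1/2}e^{-\int\la_i}(1+o(1))$. Their logarithmic derivatives are $\pm\la_i+o(1)$ for $|s|<R/2$.

\smallskip
\emph{Step 3. A better bound for the gaps.}
Fix $j$ and let $f$ be the symbol of $M_j$ at $s=0$. By \eqref{slow} and Lemma~\ref{chirp}, with $\theta=1/44n^2$, it satisfies the assumption of Lemma~\ref{heat}.

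The polynomial $T_1f$ is the symbol of $T_1M_j$ at $s=0$. By \eqref{adj} with $\sigma=0$, this operator annihilates the functions $z_i=e^{\int\la_j}(X_0^{-1}e)_i$. Put $c_i=\la_j(0)-\la_i(0)$. If $|\mu|\le2$ and $\mu$ is at distance at least $1/10n$ from all $c_i$, then Lemma~\ref{wkb} gives
\[
 T_1f(\mu)=\frac{W(z_1,\dots,z_n,e^{\mu s})}{W(z_1,\dots,z_n)}\bigg|_{s=0}=\prod_i(\mu-c_i)\cdot(1+o(1)).
\]
By Rouch\'e's theorem, $T_1f$ has a root within $1/10n$ of each $c_i$ with $|c_i|\le1$, including $c_j=0$. These roots are distinct by \eqref{good}, and hence at least $1/n$ apart by Lemma~\ref{heat}. Therefore $|\la_i(0)-\la_j(0)|\ge4/5n$ for all $i\ne j$.

\smallskip
\emph{Step 4. Stability of the Sturm frame.}
Expand the remainders $\xi_i$ for the operator $T_{1-\sigma}L$ in the basis $q$ from \eqref{shift}. They are the rows \eqref{rec} with $\xi_0=e^\top$ and $A=J-\sigma Y$. Denote their exterior products by $\omega_k^\sigma$.

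The coordinates of $\omega_k^\sigma\cdot\bigwedge^kX_\sigma$ are the Wronskians of $k$ entries of $e^\top X_\sigma$. By Lemma~\ref{wkb}, for $|s|<R/4$ the coordinate of $\omega_k^\sigma\cdot\bigwedge^k(QZ_\sigma)$ indexed by a set $S$ is
\[
 n^{-k/2}\prod_{i<j,\ i,j\in S}\bigl(\la_j(0)-\la_i(0)\bigr)\cdot(1+o(1)).
\]
The main term does not depend on $\sigma$, and $QZ_\sigma=Q(0)+o(1)$. Hence
\[
 |\omega_k^\sigma-\omega_k^0|=o(1)\,|\omega_k^0| .
\]
Since $J$ is tridiagonal, the only nonzero coordinate of $\omega_k^0$ is the one with $S=\{1,\dots,k\}$.

The operator $q_k$ has the same order and leading coefficient as $p_k$. So passing from $T_1L$ to $T_{1-\sigma}L$ multiplies each $D_k$, and therefore each $\beta_k$ and $g_k$, by $1+o(1)$. In particular, $T_{1-\sigma}L$ has a Sturm frame near $s=0$. Write it as $\Gamma q$ with $\Gamma$ upper triangular. Then $\Gamma_{kk}=1+o(1)$. By Cramer's rule, $\Gamma_{kl}/\Gamma_{kk}$ is the ratio of the coordinates of $\omega_k^\sigma$ indexed by $\{1,\dots,k-1,l\}$ and $\{1,\dots,k\}$. Thus $\Gamma=E+o(1)$ on the disk $|s|<R/4$, and $\dot\Gamma(0)=o(1)$.

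By \eqref{shift}, the matrices of the new frame satisfy
\[
 Y_\sigma=\Gamma Y\Gamma^{-1},\qquad \Gamma^{-1}J_\sigma\Gamma=J-\sigma Y+\Gamma^{-1}\dot\Gamma .
\]
At $s=0$ the last matrix is $J+o(1)$. As $J(0)$ is symmetric, the eigenvalues move by $o(1)$. Steps 1 and 3 now show that $\|Y_\sigma(0)\|<10n^3$ and that the gaps of $J_\sigma(0)$ exceed $1/2n$. So $1-\sigma$ is good at the origin.\qed

\section{Discussion and applications}\label{sec:disc}

\subsection{Fuchsian and hypergeometric systems}
Theorem~\ref{skew} also counts complex zeros, by the argument principle. For general Fuchsian systems the bounds of \cite{by} deteriorate when singular points collide, and \cite{bny} removes this effect for isomonodromic families. If the residues are Hermitian, no condition on the monodromy is needed.

\begin{Cor}
Let $\dot x=\sum_{j=1}^mA_jx/(t-t_j)$, where the $A_j$ are Hermitian and the $t_j\in\C$ are arbitrary. In a closed triangle free of the points $t_j$, a nonzero linear combination $y$ of the components of a solution has at most $Cn^{5/2}\bigl(n^3m+\sum_j\|A_j\|\bigr)$ zeros.
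\end{Cor}

\begin{proof}
Enlarge the triangle slightly, so that $y$ has no zeros on its sides. On each side we have a real system of dimension $2n$ and degree $2m$. Its skew part comes from $i\sum_jA_j\,d\arg(t-t_j)$, and each of these arguments varies by at most $\pi$ along a segment. The increment of $\arg y$ along the side is at most $\pi(k+1)$, where $k$ is the number of zeros of $\Re cy$ for a generic $c\in\C$. Theorem~\ref{skew} bounds $k$.
\end{proof}

The same reasoning, on a rationally parameterized circle of radius slightly larger than $1$, replaces the double exponential bound of \cite{yak} by $(nm)^CM$.

Consider next a hypergeometric system $(tE-B)\dot x=Gx$, with $B$ real symmetric and $G$ real positive definite. It becomes symmetric in the variable $G^{1/2}x$. So a nonzero linear combination of components has at most $Cn^{13/2}$ zeros between consecutive singular points, whatever the norms of $B$ and $G$.

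\subsection{A Descartes rule for elliptic integrals}
Petrov's bound \cite{petrov} for the zeros of elliptic integrals is linear in the degree of the form. There is also a bound which ignores the degree altogether.

\begin{Cor}
Let $\omega$ be a real polynomial $1$-form with $\nu$ monomial terms of arbitrary degrees. Its integral over the ovals of $y^2+x^3-x=h$ has at most $C\nu^{11/2}$ isolated zeros.
\end{Cor}

\begin{proof}
Integration by parts reduces each term to a multiple of $x^ay^b\,dx$, and only odd $b$ contribute. When the oval exists, the roots $z_1,z_2,z_3$ of $x^3-x-h$ are real. The point $(z_1,z_2,z_3)$ runs over an arc of an ellipse, which we parameterize rationally. Put $z_0=0$, $a_0=a$ and $a_1=a_2=a_3=b/2$, omitting the index $0$ if $a=0$. The $z_i$ are distinct for $h\ne0$.

Let $w_i=\sqrt{a_i}\oint x^ay^b\,dx/(x-z_i)$, taken over a loop around the projection of the oval. Differentiation under the integral sign and integration by parts give
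\begin{gather*}
 dw_i=\sum_{j\ne i}\bigl(a_jw_i-\sqrt{a_ia_j}\,w_j\bigr)\,d\log|z_i-z_j|,\\
 \Bigl(1+\sum_ia_i\Bigr)\oint x^ay^b\,dx=-\sum_i\sqrt{a_i}\,z_iw_i .
\end{gather*}
The direct sum of these systems is symmetric, has dimension at most $4\nu$, and has degree bounded by an absolute constant. Apply Theorem~\ref{skew} for $h<0$ and for $h>0$.
\end{proof}

\subsection{What remains open}
We made no attempt to compute the exponent $C$ in Theorem~\ref{main}, and the proof gives a large one. A more serious limitation is that the theorem needs information on \emph{all} solutions of each $L_j$. For a general Hamiltonian, the Picard--Fuchs equation of a monomial of high degree has oscillating solutions that come from complex cycles. Our method therefore does not decide whether integrals over real ovals always obey a Descartes rule.

\end{document}
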